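\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\numberwithin{equation}{section}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gz}{\mathbb Z}
\newcommand{\tz}{\mathbb T}
\newcommand{\rz}{\mathbb R}
\newcommand{\nz}{\mathbb N}
\newcommand{\kz}{\mathbb C}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof of the Gutzwiller trace}\\[2ex]
{\LARGE\bf formula for large hermitian matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short, self-contained proof of the trace formula of Bolte, Egger and
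Keppeler for Weyl-quantised Hamiltonians on a two-dimensional torus, to all orders
in $\hbar$. Integrating a Gaussian of fixed width along periodic orbits produces
approximate eigenvectors, a count shows that no eigenvalue is missed, and Poisson
summation yields the trace formula. The time evolution is never approximated, and
neither Fourier integral operators nor stationary phase expansions are used. The
Maslov phase arises as the sign change of the square root of the phase space
velocity.
\end{abstract}

\section{Introduction}

Semiclassical trace formulae express sums over the eigenvalues of a quantum
Hamiltonian through the periodic orbits of a classical flow. They originate with
Gutzwiller \cite{Gutzwiller}, and on cotangent bundles they have been established
with Fourier integral operators \cite{DG,Meinrenken}. When the phase space is a
torus, the quantum Hamiltonian is a hermitian matrix whose size is proportional to
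$1/\hbar$. Bolte, Egger and Keppeler \cite{BEK} proved a trace formula for such
matrices. To do so they introduced discrete Fourier integral operators, continued
an approximate time evolution through caustics with a Maslov bundle, and expanded
its trace by stationary phase.

Several other routes are known. For Toeplitz operators on compact K\"ahler
manifolds a trace formula is due to Borthwick, Paul and Uribe \cite{BPU}; see
\cite{Ioos,CLF} for later treatments of the propagator in that setting. On
$\rz^{2n}$ Combescure, Ralston and Robert \cite{CRR} avoid caustics by means of
coherent states. Their proof requires the propagation of coherent states to all
orders, the metaplectic representation and stationary phase with a complex phase
function. In one degree of freedom one can also start from Bohr-Sommerfeld
conditions and apply Poisson summation, as proposed by Berry and Tabor \cite{BT}.
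The difficulty then lies in showing that these conditions describe every
eigenvalue to all orders. On compact phase spaces this is a theorem of Charles
\cite{Charles}, see also the recent account of V\~u Ng\d{o}c \cite{VuNgoc}. Those
proofs use Fourier integral operators and local normal forms to show that
microlocal solutions are unique, and then glue these solutions together.

Our aim is to show that on the torus the Bohr-Sommerfeld route can be completed by
elementary means. This rests on two observations.

First, Weyl operators act on a Gaussian through an explicit exponential factor.
When the Gaussian is integrated along an orbit, a single integration by parts,
iterated, reduces the eigenvalue problem to scalar equations on a circle. One
formula covers the entire orbit, whether it is contractible or not.

Second, uniqueness of solutions need not be proved. The smoothed Weyl law, which on
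the torus takes a few lines, holds with an error that tends to zero. It leaves no
room for even one further eigenvalue.

These ingredients have predecessors. Quasi-modes given by integrals of coherent
states along closed orbits are due to Paul and Uribe \cite{PU} and to Karasev, see
\cite{Karasev}, where the Hamiltonian is also reduced to an operator on the
amplitude. These works are the closest to Section~\ref{sec:modes}. Quasi-modes on
the torus were used by Faure \cite{Faure}, and a continuous square root takes the
place of the Maslov bundle already in \cite{CRR}. Colin de Verdi\`ere \cite{CdV}
compares Bohr-Sommerfeld sums with the smoothed Weyl law in order to compute higher
corrections. We claim neither these ideas nor the quantisation condition as new.
What we contribute is a way of carrying them out that proves the theorem of
\cite{BEK} directly from the definitions. Apart from calculus and linear algebra we
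use only Fourier series and integrals, Poisson summation and Borel's lemma.

Section~\ref{sec:setting} contains the definitions and the statement of the trace
formula. Sections~\ref{sec:weyl} and~\ref{sec:classical} provide the quantum and
the classical input. Approximate eigenvectors are constructed in
Section~\ref{sec:modes} and counted in Section~\ref{sec:BS}, and the proof is
completed in Section~\ref{sec:trace}. Examples follow in
Section~\ref{sec:examples}. An appendix compares our conventions with those
of~\cite{BEK}.

\section{Setting and main result}
\label{sec:setting}

The phase space is $\tz=\rz^2/\Gamma$ with $\Gamma=\ell_x\gz\oplus\ell_\xi\gz$, and
we write points $(x,\xi)\in\rz^2$ as $z=x+\ui\xi$. The semiclassical parameter is
\begin{equation}
\hbar=\frac{\ell_x\ell_\xi}{2\pi N},\qquad N\in\nz ,
\end{equation}
and $N$ is assumed to be large throughout. We view $\kz^N$ as the space of
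$\ell_x$-periodic functions on the grid $X=\frac{\ell_x}{N}\gz$, with inner product
$\langle\psi,\phi\rangle=\frac{\ell_x}{N}\sum_{y\in X\cap[0,\ell_x)}
\overline{\psi(y)}\phi(y)$.

A function $f\in C^\infty(\tz)$ has a Fourier series
$f=\sum_wf_w\,\ue^{\ui(\alpha x+\beta\xi)}$, where $w=(\alpha,\beta)$ runs through
$\frac{2\pi}{\ell_x}\gz\oplus\frac{2\pi}{\ell_\xi}\gz$. Its Weyl quantisation is
\begin{equation}
\label{weyl}
\op_N(f)=\sum_wf_wU_w,\qquad
(U_w\psi)(y)=\ue^{\ui\alpha(y+\hbar\beta/2)}\,\psi(y+\hbar\beta).
\end{equation}
For $w=(-2\pi n/\ell_x,2\pi m/\ell_\xi)$ one has $\hbar\beta=m\ell_x/N$, and $U_w$
is the unitary operator $T^{mn}$ of \cite{BEK}. We fix a real $H\in C^\infty(\tz)$.
Since $U_w^\ast=U_{-w}$ the matrix $\op_N(H)$ is hermitian. Its eigenvalues,
repeated according to multiplicity, are $E_1,\dots,E_N$.

The classical motion is given by $\dot x=\partial_\xi H$, $\dot\xi=-\partial_xH$.
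For a regular value $E$ of $H$ the set $H^{-1}(E)$ consists of finitely many
primitive periodic orbits $p^\#$, and its Liouville volume $\vol(H^{-1}(E))$ is the
sum of their periods $t_{p^\#}$. Let $\mathfrak P_E$ be the set of their $m$-fold
repetitions $p$, $m\in\gz\setminus\{0\}$, with periods $t_p=mt_{p^\#}$. If $z(t)$ is
a lift of $p$ to the plane, then $z(t_p)-z(0)=r\ell_x+\ui s\ell_\xi$ with
$r,s\in\gz$. The action and the Maslov phase of $p$ are
\begin{equation}
\label{action}
W_p=\int_0^{t_p}\xi\dot x\,\ud t-s\ell_\xi\,x(0),\qquad
\sigma_p=-\frac1\pi\Bigl[\arg\dot z(t)\Bigr]_0^{t_p}\in2\gz ,
\end{equation}
where $\arg\dot z$ is continuous in $t$. Thus $\sigma_p$ is the signed number of
passages of the tangent of $p$ through the vertical. Finally,
$\hat\rho(t)=\int_\rz\rho(u)\,\ue^{\ui tu}\,\ud u$.

\begin{theorem}
\label{main}
Let $E$ be a regular value of $H$ and let $\hat\rho\in C_0^\infty(\rz)$. Then
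\begin{equation}
\label{TF}
\sum_n\rho\left(\frac{E_n-E}{\hbar}\right)=\frac{c_0(\hbar)}{2\pi}
+\sum_{\substack{p\in\mathfrak P_E\\ t_p\in\supp\hat\rho}}\frac{c_p(\hbar)}{2\pi}\,
\ue^{\frac{\ui}{\hbar}W_p-\frac{\ui\pi}{2}\sigma_p}+O(\hbar^\infty),
\end{equation}
with complete asymptotic expansions
\begin{equation}
\label{amplitudes}
\begin{split}
c_0(\hbar)&\sim\vol\bigl(H^{-1}(E)\bigr)\,\hat\rho(0)
 +\sum_{j\geq1}\hbar^j(P_{0,j}\hat\rho)(0),\\
c_p(\hbar)&\sim t_{p^\#}\,\hat\rho(t_p)+\sum_{j\geq1}\hbar^j(P_{p,j}\hat\rho)(t_p).
\end{split}
\end{equation}
Here $P_{0,j}$ and $P_{p,j}$ are differential operators independent of $\rho$ and
$\hbar$.
\end{theorem}

This is \cite[Theorem~1]{BEK}. There the coefficients are written as
$c_0=\hat\rho(0)a_0$ and $c_p=\hat\rho(t_p)a_p$, so that $a_0$ and $a_p$ have
complete expansions beginning with
\begin{equation}
a_0(\hbar)=\vol\bigl(H^{-1}(E)\bigr)+O(\hbar),\qquad a_p(\hbar)=t_{p^\#}+O(\hbar).
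\end{equation}
That form follows from \eqref{amplitudes} by division where $\hat\rho$ is non-zero,
and trivially where $\hat\rho$ vanishes to infinite order. At a zero of finite
order the products have to be read in the sense of \eqref{amplitudes}, as the last
example in Section~\ref{sec:examples} shows.

\section{Weyl quantisation on the torus}
\label{sec:weyl}

We need to know two things about $\op_N(H)$: its mean density of eigenvalues and its
action on Gaussians. We begin with the former.

\begin{lemma}
\label{weyllaw}
For $f\in C_0^\infty(\rz)$,
\begin{equation}
\sum_nf(E_n)=\frac{1}{2\pi\hbar}\int_\tz f(H)\,\ud x\,\ud\xi+O(\hbar).
\end{equation}
\end{lemma}

\begin{proof}
For $q\in C^\infty(\tz)$ set $|q|_\ast=\sum_w(1+|w|^2)|q_w|$. The Cauchy-Schwarz
inequality and Parseval's identity give $|q|_\ast\leq C\|q\|_{C^4}$. From
\eqref{weyl} we have
$U_wU_{w'}=\ue^{\ui\hbar(\alpha'\beta-\alpha\beta')/2}U_{w+w'}$. Expanding this
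exponential to first order yields
\begin{equation}
\bigl\|\op_N(H)\op_N(q)-\op_N\bigl(Hq+\tfrac{\ui\hbar}{2}\{H,q\}\bigr)\bigr\|
\leq\hbar^2|H|_\ast|q|_\ast ,
\end{equation}
where $\{H,q\}=\partial_xH\,\partial_\xi q-\partial_\xi H\,\partial_xq$. For
$q=\ue^{\ui\tau H}$ the bracket vanishes. The $\tau$-derivative of
$\ue^{-\ui\tau\op_N(H)}\op_N(\ue^{\ui\tau H})$ therefore has norm at most
$C\hbar^2(1+|\tau|)^4$, and so
\begin{equation}
\bigl\|\ue^{\ui\tau\op_N(H)}-\op_N(\ue^{\ui\tau H})\bigr\|\leq C\hbar^2(1+|\tau|)^5.
\end{equation}
By Fourier inversion, $f(\op_N(H))$ and $\op_N(f(H))$ differ by $O(\hbar^2)$ in
norm. Their traces hence differ by $O(N\hbar^2)=O(\hbar)$. Finally, the trace of
$U_w=T^{mn}$ vanishes unless $N$ divides both $m$ and $n$, so that
$\tr\op_N(q)=Nq_0+O(\hbar^\infty)$ for fixed $q$. As
$Nq_0=\frac{1}{2\pi\hbar}\int_\tz q$, the claim follows.
\end{proof}

For $z=x+\ui\xi\in\kz$ and $k\in\nz_0$ we define $g_z^k\in\kz^N$ by
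\begin{equation}
\label{gauss}
g_z^k(y)=\sum_{u\in y-x+\ell_x\gz}u^k\,G_\xi(u),\qquad
G_\xi(u)=\ue^{\frac{\ui}{\hbar}\xi u-\frac{u^2}{2\hbar}},\qquad y\in X.
\end{equation}
For $\hbar\leq1$, and uniformly in $u_0\in\rz$,
\begin{equation}
\label{moment}
\sum_{u\in u_0+\ell_x\gz}|u|^k\,\ue^{-u^2/2\hbar}\leq C_k\hbar^{k/2}.
\end{equation}
In particular, $\|g_z^0\|\leq C$. Moreover, $\ell_\xi X=2\pi\hbar\gz$ implies that
\begin{equation}
\label{shift}
g^k_{z+r\ell_x+\ui s\ell_\xi}=\ue^{-\frac{\ui}{\hbar}s\ell_\xi x}\,g_z^k,
\qquad r,s\in\gz .
\end{equation}

\begin{lemma}
\label{expansion}
Let $D=\partial_x+\ui\partial_\xi$ and
$H_{kl}=\frac{1}{k!\,l!}\bigl(\frac{1}{2\ui}\partial_\xi\bigr)^lD^{k+l}H$. Then, for
all $M\in\nz$ and uniformly in $z$,
\begin{equation}
\label{Hong}
\op_N(H)\,g_z^0=\sum_{k+l<2M}\hbar^lH_{kl}(z)\,g_z^k+O(\hbar^M).
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{gauss} into \eqref{weyl} gives the exact formula
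\begin{equation}
(U_wg_z^0)(y)=\ue^{\ui(\alpha x+\beta\xi)}\sum_{u\in y-x+\ell_x\gz}\ue^Z\,G_\xi(u),
\qquad Z=(\ui\alpha-\beta)\Bigl(u+\frac{\hbar\beta}{2}\Bigr).
\end{equation}
We replace $\ue^Z$ by $\sum_{j<2M}Z^j/j!$, multiply by the Fourier coefficient $H_w$
and sum over $w$. On $\ue^{\ui(\alpha x+\beta\xi)}$ the operators $D$ and
$\frac{1}{2\ui}\partial_\xi$ act as $\ui\alpha-\beta$ and $\beta/2$, so the result is
the sum in \eqref{Hong}. The Taylor remainder is at most $|Z|^{2M}(1+|\ue^Z|)$, and
$|\ue^ZG_\xi(u)|=\ue^{-(u+\hbar\beta)^2/2\hbar}$. By \eqref{moment} the error for a
given $w$ is thus bounded by
\begin{equation}
|w|^{2M}\sum_u\Bigl|u+\frac{\hbar\beta}{2}\Bigr|^{2M}
\Bigl(\ue^{-u^2/2\hbar}+\ue^{-(u+\hbar\beta)^2/2\hbar}\Bigr)
\leq C_M\hbar^M(1+|w|)^{4M}.
\end{equation}
This is summable against the rapidly decreasing $|H_w|$.
\end{proof}

Inner products of these Gaussians can be computed exactly.

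\begin{lemma}
\label{overlap}
There are real numbers $\theta_\gamma=\theta_\gamma(z,z',\hbar)$, with
$\theta_0=-\frac{1}{2\hbar}(\xi+\xi')(x'-x)$, such that
\begin{equation}
\langle g_z^0,g_{z'}^0\rangle=\sqrt{\pi\hbar}\,\sum_{\gamma\in\Gamma}
\ue^{\ui\theta_\gamma}\,\ue^{-|z'-z+\gamma|^2/4\hbar}.
\end{equation}
\end{lemma}

\begin{proof}
Unfolding the periodisation in $g_z^0$ turns the left-hand side into a sum over all
of $X$. Since $2\pi N/\ell_x=\ell_\xi/\hbar$, Poisson summation transforms that sum
into
\begin{equation}
\sum_{r,s\in\gz}\int_\rz\overline{G_\xi(y-x)}\,G_{\xi'}(y-x'-r\ell_x)\,
\ue^{\frac{\ui}{\hbar}s\ell_\xi y}\,\ud y .
\end{equation}
Completing the square in each integral gives the term with
$\gamma=r\ell_x+\ui s\ell_\xi$.
\end{proof}

\section{Classical dynamics on the torus}
\label{sec:classical}

Let $J$ be a small compact interval of regular values with $E$ in its interior. By
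compactness and the implicit function theorem, $H^{-1}(J)$ is a disjoint union of
compact annuli, one around each $p^\#$. Each annulus is swept out by periodic orbits
of energy $\ve\in J$. These have lifts $z(t,\ve)$ that are smooth on $\rz\times J$,
and smooth primitive periods $T(\ve)>0$. We have
\begin{equation}
\label{period}
z(t+T(\ve),\ve)=z(t,\ve)+r\ell_x+\ui s\ell_\xi .
\end{equation}
Let $W(\ve)$ and $\sigma$ be the quantities \eqref{action} for one period. By
continuity the integers $r$, $s$ and $\sigma$ do not depend on $\ve$. We also set
$S(t)=\int_0^t\xi\dot x\,\ud t'$, and mostly omit the argument $\ve$.

\begin{lemma}
\label{classical}
The area element on the annulus is $\ud t\,\ud\ve$. Furthermore, $W'(\ve)=T(\ve)$
and
\begin{equation}
\label{Speriod}
S(t+T)=S(t)+W+s\ell_\xi\,x(t).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $H(z(t,\ve))=\ve$ gives
$\dot x\,\partial_\ve\xi-\dot\xi\,\partial_\ve x=1$, which is the first claim. The
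two sides of \eqref{Speriod} agree at $t=0$, and by \eqref{period} they have the
same derivative. Finally, an integration by parts gives
\begin{equation}
\frac{\ud}{\ud\ve}\int_0^T\xi\dot x\,\ud t
=\int_0^T(\dot x\,\partial_\ve\xi-\dot\xi\,\partial_\ve x)\,\ud t
+\xi(T)\,\frac{\ud}{\ud\ve}x(T(\ve),\ve)-\xi(0)\,\partial_\ve x(0).
\end{equation}
By \eqref{period} this equals $T+s\ell_\xi\,\partial_\ve x(0)$. Hence $W'=T$.
\end{proof}

Equation \eqref{Speriod} shows that $W$ does not depend on the starting point on
the lifted orbit. A different lift changes $W$ by a multiple of
$\ell_x\ell_\xi=2\pi\hbar N$. Iterating \eqref{Speriod} we also find, for the
$m$-fold repetition $p$ of $p^\#$, that
\begin{equation}
\label{repeat}
W_p\equiv mW_{p^\#}\pmod{2\pi\hbar},\qquad\text{while}\qquad\sigma_p=m\sigma_{p^\#}.
\end{equation}

\section{Semiclassical approximation of eigenvectors}
\label{sec:modes}

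In this section we fix one annulus and consider the energies in
\begin{equation}
\label{BS}
B=\Bigl\{\ve\in J;\ \frac{W(\ve)}{\hbar}-\frac{\pi}{2}\sigma\in2\pi\gz\Bigr\}.
\end{equation}
Since $W'=T>0$, distinct points of $B$ are at least $c\hbar$ apart. All estimates
below are uniform in $\ve\in B$.

By an \emph{amplitude} we mean a smooth function $a$ on $\rz\times J$ with
$a(t+T)=\ue^{-\ui\pi\sigma/2}a(t)$. As $\dot z$ never vanishes, it has a smooth
square root $v=\dot z^{1/2}$ on $\rz\times J$. By the definition of $\sigma$ this is
an amplitude, and so the amplitudes are the functions $vb$ with $b$ smooth and
$T$-periodic. We set
\begin{equation}
\label{ansatz}
\phi_k(t)=\ue^{\frac{\ui}{\hbar}S(t)}\,g^k_{z(t)},\qquad
I_k(a)=\int_{-T/2}^{T/2}a(t)\,\phi_k(t)\,\ud t\in\kz^N .
\end{equation}
From \eqref{shift} and \eqref{Speriod} we obtain
$\phi_k(t+T)=\ue^{\ui W/\hbar}\phi_k(t)$. For $\ve\in B$ the integrand in
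\eqref{ansatz} is therefore periodic.

\subsection{Reduction to the orbit}

On vectors of the form $I_0(a)$ the Hamiltonian acts through ordinary differential
operators.

\begin{lemma}
\label{reduction}
There are differential operators $L_1,L_2,\dots$ in $t$, whose coefficients are
smooth on $\rz\times J$, $T$-periodic and independent of $\hbar$, such that for
$\ve\in B$ and all $M\in\nz$,
\begin{equation}
\label{reduced}
\bigl(\op_N(H)-\ve\bigr)I_0(a)=\sum_{j=1}^{M-1}\hbar^jI_0(L_ja)+O(\hbar^M).
\end{equation}
The error is uniform on sets of amplitudes that are bounded in $C^\infty$. Moreover,
\begin{equation}
\label{transport}
L_1(vb)=-\ui v\dot b .
\end{equation}
\end{lemma}

\begin{proof}
The terms of $\phi_k$ are $u^k\exp\frac1\hbar(\ui S+\ui\xi u-u^2/2)$, where
$\dot u=-\dot x$ and $\dot S=\xi\dot x$. Hence
\begin{equation}
\hbar\,\dot\phi_k=\dot z\,\phi_{k+1}-\hbar k\,\dot x\,\phi_{k-1}.
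\end{equation}
We multiply by $a/\dot z$ and integrate by parts. By periodicity there are no
boundary terms, and
\begin{equation}
\label{recursion}
I_{k+1}(a)=\hbar k\,I_{k-1}\bigl(\dot xa/\dot z\bigr)
-\hbar\,I_k\bigl(\partial_t(a/\dot z)\bigr).
\end{equation}
Induction on $k$ now gives
\begin{equation}
\label{Rkj}
I_k(a)=\sum_{k/2\leq j\leq k}\hbar^jI_0(R_{kj}a),
\end{equation}
with differential operators $R_{kj}$ of the kind described in the lemma. In
particular, $R_{00}a=a$, $R_{11}a=-\partial_t(a/\dot z)$ and
$R_{21}a=\dot xa/\dot z$. For integers $j$ outside the range in \eqref{Rkj} we set
$R_{kj}=0$.

We apply Lemma~\ref{expansion} under the integral $I_0(a)$, note that $H_{00}=\ve$
along the orbit, and use \eqref{Rkj}. This proves \eqref{reduced} with
\begin{equation}
L_ja=\sum_{k+2l\leq2j}R_{k,j-l}(H_{kl}\,a),
\end{equation}
where $H_{kl}$ is evaluated at $z(t)$. Only the pairs $(k,l)=(1,0),(2,0),(0,1)$
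contribute to $L_1$. Hamilton's equations read $DH=\ui\dot z$, so that
\begin{equation}
L_1a=-\ui\dot a+\frac{a}{2\dot z}\,\bigl(\dot xD-\ui\dot z\,\partial_\xi\bigr)DH .
\end{equation}
Here $\dot xD-\ui\dot z\,\partial_\xi=\dot x\,\partial_x+\dot\xi\,\partial_\xi$ is the
derivative along the orbit. Therefore
$L_1a=-\ui\bigl(\dot a-\frac{\ddot z}{2\dot z}a\bigr)$, which is \eqref{transport}.
\end{proof}

\subsection{Semiclassical construction}

We shall use Borel's lemma in the following form: for any smooth functions
$f_0,f_1,\dots$ on a compact manifold $Y$, possibly with boundary, there is a smooth
function on $Y\times[0,1]$ whose Taylor series at $\hbar=0$ is $\sum_j\hbar^jf_j$,
cf.\ \cite[Theorem~1.2.6]{Hormander}.

\begin{prop}
\label{modes}
There are an amplitude $a=v+O(\hbar)$, depending smoothly on $\hbar\in[0,1]$, and a
real function $\lambda\in C^\infty(J\times[0,1])$ with
$\lambda(\ve,\hbar)=\ve+O(\hbar^2)$, such that for $\ve\in B$ the vector
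$\psi_\ve=I_0(a)$ satisfies
\begin{equation}
\label{quasimode}
\bigl\|\bigl(\op_N(H)-\lambda(\ve,\hbar)\bigr)\psi_\ve\bigr\|=O(\hbar^\infty)
\qquad\text{and}\qquad\|\psi_\ve\|\geq c\hbar
\end{equation}
with some $c>0$.
\end{prop}

\begin{proof}
We look for formal series $a=v\sum_{n\geq0}\hbar^nb_n$, with $b_0=1$ and periodic
$b_n$, and $\lambda=\ve+\sum_{j\geq2}\hbar^j\lambda_j(\ve)$, that solve
$\sum_{j\geq1}\hbar^jL_ja=(\lambda-\ve)a$ for all $\ve\in J$. By \eqref{transport}
this equation holds at order $\hbar$. At order $\hbar^{n+1}$, $n\geq1$, it reads
\begin{equation}
-\ui\dot b_n=\lambda_{n+1}-f_n ,
\end{equation}
where $f_n$ is a smooth periodic function determined by $b_0,\dots,b_{n-1}$ and
$\lambda_2,\dots,\lambda_n$. We take $\lambda_{n+1}(\ve)$ to be the mean of $f_n$
over a period. The solution with $b_n(0)=0$ is then periodic, and smooth in
$(t,\ve)$. We sum both series with Borel's lemma, on the annulus and on $J$,
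respectively. Lemma~\ref{reduction} then gives the first estimate in
\eqref{quasimode}. Since $\op_N(H)$ is hermitian, replacing $\lambda$ by its real
part does not increase the norm in that estimate.

As $\|\phi_0(0)\|\leq C$, for the second estimate it suffices to bound
$|\langle\phi_0(0),\psi_\ve\rangle|$ from below. We use Lemma~\ref{overlap}. The
orbits form a compact family of regular simple closed curves on $\tz$. For
$|t|\leq T/2$ we hence have $|z(t)-z(0)|\geq c|t|$, and $z(t)-z(0)$ stays at a
distance at least $c$ from $\Gamma\setminus\{0\}$. The terms with $\gamma\neq0$ are
thus exponentially small. The term with $\gamma=0$ is
\begin{equation}
\sqrt{\pi\hbar}\int_{-T/2}^{T/2}a(t)\,
\ue^{\frac{\ui}{\hbar}\Theta(t)-\frac{1}{4\hbar}|z(t)-z(0)|^2}\,\ud t ,
\end{equation}
where $\Theta(t)=S(t)-\frac12(\xi(0)+\xi(t))(x(t)-x(0))=O(t^3)$ by Taylor's formula.
After the substitution $t=\sqrt\hbar\,\tau$ the integrand is bounded by
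$C\ue^{-c^2\tau^2/4}$. It converges to $v(0)\,\ue^{-|\dot z(0)|^2\tau^2/4}$,
uniformly in $\ve$ and locally uniformly in $\tau$. Consequently,
$\langle\phi_0(0),\psi_\ve\rangle=2\pi\hbar\,v(0)/|\dot z(0)|+o(\hbar)$.
\end{proof}

\section{A semiclassical quantisation condition}
\label{sec:BS}

We now consider all annuli together. Let $\nu$ run through the pairs consisting of
an annulus and an energy $\ve_\nu$ in its set \eqref{BS}. There are
$K=O(\hbar^{-1})$ such pairs. Proposition~\ref{modes} assigns to each of them a
number $\mu_\nu=\lambda(\ve_\nu,\hbar)$ and a unit vector
$\chi_\nu=\psi_{\ve_\nu}/\|\psi_{\ve_\nu}\|$. The next result says that near $E$ the
$\mu_\nu$ describe the entire spectrum, including multiplicities.

\begin{prop}
\label{spectrum}
There is a neighbourhood $J'$ of $E$, independent of $\hbar$, with the following
property. For small $\hbar$ there exists an injective map $\nu\mapsto n(\nu)$ such
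that
\begin{equation}
E_{n(\nu)}=\mu_\nu+O(\hbar^\infty)
\end{equation}
uniformly in $\nu$, and whose range contains every $n$ with $E_n\in J'$.
\end{prop}

\begin{proof}
By \eqref{quasimode} there is a positive $\delta=O(\hbar^\infty)$ with
$\|(\op_N(H)-\mu_\nu)\chi_\nu\|\leq\delta^2$ for all $\nu$. We claim that
$\langle\chi_\nu,\chi_{\nu'}\rangle=O(\hbar^\infty)$ when $\nu\neq\nu'$. Within one
annulus this holds because $|\mu_\nu-\mu_{\nu'}|\geq c\hbar$, while hermiticity
gives $|(\mu_\nu-\mu_{\nu'})\langle\chi_\nu,\chi_{\nu'}\rangle|\leq2\delta^2$.
Different annuli are a positive distance apart, and for them the claim follows from
Lemma~\ref{overlap} and $\|\psi_\ve\|\geq c\hbar$.

We expand each $\chi_\nu$ in an orthonormal eigenbasis of $\op_N(H)$ and delete the
components with $|E_n-\mu_\nu|>\delta$. This changes $\chi_\nu$ by at most $\delta$
in norm. The Gram matrix of the resulting $K$ vectors differs from the identity by
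$O(\hbar^\infty)$, so they are linearly independent. Their $N\times K$ matrix of
coefficients therefore has a non-zero $K\times K$ minor. A non-zero term in the
Leibniz expansion of this minor provides an injection $\nu\mapsto n(\nu)$ with
$|E_{n(\nu)}-\mu_\nu|\leq\delta$.

Now choose a smooth $f\geq0$ that is supported in the interior of $J$ and equals one
on a neighbourhood $J'$ of $E$. On each annulus the values $W(\ve)$, $\ve\in B$, are
the points in $W(J)$ of an arithmetic progression with step $2\pi\hbar$. Poisson
summation, applied to $f\circ W^{-1}\in C_0^\infty(\rz)$, together with $W'=T$ gives
\begin{equation}
\sum_{\ve\in B}f(\ve)=\frac{1}{2\pi\hbar}\int_Jf(\ve)\,T(\ve)\,\ud\ve
+O(\hbar^\infty).
\end{equation}
By Lemma~\ref{classical} the integral is that of $f(H)$ over the annulus. Since
$E_{n(\nu)}=\ve_\nu+O(\hbar^2)$ and $K=O(\hbar^{-1})$, summing over the annuli
yields
\begin{equation}
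\sum_\nu f(E_{n(\nu)})=\frac{1}{2\pi\hbar}\int_\tz f(H)\,\ud x\,\ud\xi+O(\hbar).
\end{equation}
We subtract this from Lemma~\ref{weyllaw}. The non-negative numbers $f(E_n)$ with
$n$ outside the range of the injection then add up to $O(\hbar)$. For small $\hbar$
none of them equals one, and so none of these $E_n$ lies in $J'$.
\end{proof}

\section{Trace formula}
\label{sec:trace}

What remains is a Taylor expansion followed by Poisson summation.

\begin{proof}[Proof of Theorem~\ref{main}]
As $\rho$ is a Schwartz function and $N=O(\hbar^{-1})$, the eigenvalues outside $J'$
contribute $O(\hbar^\infty)$ to \eqref{TF}. Proposition~\ref{spectrum} thus implies
\begin{equation}
\label{replace}
\sum_n\rho\left(\frac{E_n-E}{\hbar}\right)
=\sum_\nu\rho\left(\frac{\mu_\nu-E}{\hbar}\right)+O(\hbar^\infty).
\end{equation}
We evaluate the contribution of the annulus around one primitive orbit $p^\#$. Set
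$\vartheta=W_{p^\#}/\hbar-\pi\sigma_{p^\#}/2$ and introduce a variable $u$ through
$W(\ve)=W_{p^\#}+\hbar t_{p^\#}u$. The condition in \eqref{BS} then means that $u$
lies in the arithmetic progression
\begin{equation}
A=\{u\in\rz;\ t_{p^\#}u+\vartheta\in2\pi\gz\}.
\end{equation}
If $|u|>\hbar^{-1/2}$, then $|\lambda(\ve,\hbar)-E|/\hbar\geq c\hbar^{-1/2}$, so these
terms contribute $O(\hbar^\infty)$.

For the other terms we use the smooth function
$F(\eta,h)=\lambda\bigl(W^{-1}(W_{p^\#}+t_{p^\#}\eta),h\bigr)-E$. At the origin it
satisfies $F=\partial_2F=0$, and $\partial_1F=1$ because $W'(E)=t_{p^\#}$. The
argument of $\rho$ on the right-hand side of \eqref{replace} is $Q(u,\hbar)$, where
\begin{equation}
Q(u,h)=\frac{F(hu,h)}{h}
=\int_0^1(u\,\partial_1F+\partial_2F)(\tau hu,\tau h)\,\ud\tau .
\end{equation}
The integral shows that $Q(u,0)=u$, that each $\partial_h^jQ(u,0)$ is a polynomial
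in $u$, and that $|\partial_h^jQ|\leq C_j(1+|u|)^{j+1}$. In particular, $Q(u,h)-u$ is
bounded for $|u|\leq\hbar^{-1/2}$ and $0\leq h\leq\hbar$. In this range every
$h$-derivative of $\rho(Q(u,h))$ hence decays rapidly in $u$, and Taylor's formula
in $h$ gives
\begin{equation}
\label{taylor}
\rho\bigl(Q(u,\hbar)\bigr)=\sum_{j<M}\hbar^j\rho_j(u)
+O\bigl(\hbar^M(1+|u|)^{-2}\bigr).
\end{equation}
Here $\rho_0=\rho$, and every $\rho_j$ is a finite sum of derivatives of $\rho$
multiplied by polynomials. Therefore $\hat\rho_j=P_j\hat\rho$, with differential
operators $P_j$ independent of $\rho$ and $\hbar$, and $P_0=1$.

We sum \eqref{taylor} over all $u\in A$ with $|u|\leq\hbar^{-1/2}$. The $\rho_j$ are
Schwartz functions, so their sums can be extended to all of $A$ at the cost of
$O(\hbar^\infty)$. By Poisson summation the contribution of the annulus is, up to
$O(\hbar^M)$,
\begin{equation}
\sum_{j<M}\hbar^j\sum_{u\in A}\rho_j(u)
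=\frac{t_{p^\#}}{2\pi}\sum_{m\in\gz}\ue^{\ui m\vartheta}
\sum_{j<M}\hbar^j(P_j\hat\rho)(mt_{p^\#}).
\end{equation}
Only the finitely many $m$ with $mt_{p^\#}\in\supp\hat\rho$ contribute. By
\eqref{repeat}, a term with $m\neq0$ is the term of \eqref{TF} that belongs to the
$m$-fold repetition $p$ of $p^\#$, with $P_{p,j}=t_{p^\#}P_j$. The terms with $m=0$,
summed over the annuli, give $c_0/2\pi$, since
$\sum_{p^\#}t_{p^\#}=\vol(H^{-1}(E))$. As $M$ is arbitrary, any functions $c_0,c_p$
with the expansions \eqref{amplitudes} satisfy \eqref{TF}. Such functions exist by
Borel's lemma.
\end{proof}

\section{Examples}
\label{sec:examples}

When $H$ depends on $x$ only, the orbits are vertical circles with
$T=\ell_\xi/|H'(x)|$ and $s=-\sgn H'(x)$. The velocity is constant along each orbit,
so $\sigma=0$, and $W=\ell_\xi x\sgn H'(x)$. The condition \eqref{BS} becomes
$x\in X$. It reproduces the exact eigenvalues $H(x)$ of the diagonal matrix
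$\op_N(H)$.

For the Harper Hamiltonian $H=\cos(2\pi x/\ell_x)+\cos(2\pi\xi/\ell_\xi)$ and
$0<|E|<2$ there is one primitive orbit, and its lift is a simple closed curve. Its
tangent turns once, so $\sigma=\pm2$. Here \eqref{BS} requires the enclosed area to
lie in $2\pi\hbar(\gz+\frac12)$.

As a last example we compute the first correction to $c_0$ for a general $H$. In
Section~\ref{sec:trace} one finds
$\rho_1(u)=\bigl(\lambda_2(E)-\frac{T'(E)}{2T(E)}u^2\bigr)\rho'(u)$. With
$V(E)=\vol(H^{-1}(E))$ this gives
\begin{equation}
c_0(\hbar)=V(E)\,\hat\rho(0)-\ui\hbar\,V'(E)\,\hat\rho'(0)+O(\hbar^2).
\end{equation}
Already for $H=\cos(2\pi x/\ell_x)$ the function $V$ is not constant. Hence $c_0$
can be of order $\hbar$ although $\hat\rho(0)=0$. This is the reason why $\hat\rho$
is not factored out in Theorem~\ref{main}.

\appendix

\section{Comparison of conventions}

Nothing in this appendix is used in the proof. Equation numbers refer to the arXiv
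version of \cite{BEK}.

Our sign in the Fourier transform is the one for which \cite[Eq.~(2.11)]{BEK}, the
starting point of the trace formula there, holds. The opposite sign is printed in
\cite[Eq.~(6.1)]{BEK}.

The action \eqref{action} agrees modulo $2\pi\hbar$ with \cite[Eq.~(6.3)]{BEK}, when
the integer in that equation is given the sign it has in the stationarity condition
\cite[Eq.~(6.6)]{BEK}, namely $-s$. By \eqref{Speriod} this is the choice that makes
the action independent of the starting point.

In \cite[Appendix~C]{BEK} the Maslov phase is introduced as a Conley-Zehnder index.
It counts the intersections with the vertical of a line transported by the
linearised flow, and is additive under repetitions. The tangent line of the orbit is
such a transported line. It returns to itself, so that no convention at the end
points is needed, and its intersection number is $\sigma_p$ as defined in
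\eqref{action}. Two distinct transported lines never coincide, so their angles of
rotation differ by less than $\pi$. Any other choice of line, or of convention at the
end points, therefore changes the count by an amount that is bounded independently of
the number of repetitions. An additive index of this kind must thus equal
$\sigma_p$, up to the choice of orientation. That choice does not affect \eqref{TF},
because $\sigma_p$ is even.

{\small
\begin{thebibliography}{99}

\bibitem{BT}
M.~V. Berry and M.~Tabor, \emph{Closed orbits and the regular bound spectrum},
Proc. Roy. Soc. London Ser. A \textbf{349} (1976), 101--123.

\bibitem{BEK}
J.~Bolte, S.~Egger and S.~Keppeler, \emph{A Gutzwiller trace formula for large
hermitian matrices}, Rev. Math. Phys. \textbf{29} (2017), 1750027,
arXiv:1512.05984.

\bibitem{BPU}
D.~Borthwick, T.~Paul and A.~Uribe, \emph{Semiclassical spectral estimates for
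Toeplitz operators}, Ann. Inst. Fourier \textbf{48} (1998), 1189--1229.

\bibitem{Charles}
L.~Charles, \emph{Quasimodes and Bohr-Sommerfeld conditions for the Toeplitz
operators}, Comm. Partial Differential Equations \textbf{28} (2003), 1527--1566.

\bibitem{CLF}
L.~Charles and Y.~Le~Floch, \emph{Quantum propagation for Berezin-Toeplitz
operators}, arXiv:2009.05279.

\bibitem{CdV}
Y.~Colin~de~Verdi\`ere, \emph{Bohr-Sommerfeld rules to all orders}, Ann. Henri
Poincar\'e \textbf{6} (2005), 925--936.

\bibitem{CRR}
M.~Combescure, J.~Ralston and D.~Robert, \emph{A proof of the Gutzwiller
semiclassical trace formula using coherent states decomposition}, Comm. Math. Phys.
\textbf{202} (1999), 463--480.

\bibitem{DG}
J.~J. Duistermaat and V.~W. Guillemin, \emph{The spectrum of positive elliptic
operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{Faure}
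F.~Faure, \emph{Topological properties of quantum periodic Hamiltonians}, J. Phys. A
\textbf{33} (2000), 531--555.

\bibitem{Gutzwiller}
M.~C. Gutzwiller, \emph{Periodic orbits and classical quantization conditions},
J. Math. Phys. \textbf{12} (1971), 343--358.

\bibitem{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I},
2nd ed., Springer, Berlin, 1990.

\bibitem{Ioos}
L.~Ioos, \emph{Geometric quantization of Hamiltonian flows and the Gutzwiller trace
formula}, arXiv:1905.03027.

\bibitem{Karasev}
M.~V. Karasev, \emph{Quantization and coherent states over Lagrangian submanifolds},
arXiv:dg-ga/9508003.

\bibitem{Meinrenken}
E.~Meinrenken, \emph{Semiclassical principal symbols and Gutzwiller's trace formula},
Rep. Math. Phys. \textbf{31} (1992), 279--295.

\bibitem{PU}
T.~Paul and A.~Uribe, \emph{A construction of quasi-modes using coherent states},
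Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{59} (1993), 357--381.

\bibitem{VuNgoc}
S.~V\~u Ng\d{o}c, \emph{WKB for semiclassical operators: How to fly over caustics
(and more)}, arXiv:2603.25601.

\end{thebibliography}
}

\end{document}
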